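\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IA}{\mathrm{IA}_n(\Z/3)}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\act}{\curvearrowright}
\newcommand{\bdy}{\partial}

\title{Hyperbolic actions and polynomial growth in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

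\begin{document}
\maketitle

\begin{abstract}
Bestvina asked whether every infinite order element of $\Out(F_n)$ has a power that is loxodromic for an action of some finite index subgroup on a hyperbolic space. This is known for elements of exponential growth. We show that the answer is no for every $n\ge4$. For the finite index subgroup $\IA$ we determine exactly which polynomially growing elements can be loxodromic, and we construct two hyperbolic actions that between them detect all such elements.
\end{abstract}

\section{Introduction}

The hyperbolic approach to bounded cohomology, in the form given to it by Bestvina and Fujiwara \cite{BF02}, runs on a supply of loxodromic elements. For mapping class groups the supply is as large as possible. Bestvina, Bromberg and Fujiwara showed that every element of infinite order has a power that is loxodromic for some action of a finite index subgroup \cite{BBF15}, and they combined those actions with the WWPD property to decide which elements have positive stable commutator length \cite{BBF16}. Handel and Mosher developed WWPD methods for actions of finite index subgroups \cite{HM21} and applied them to finitely generated subgroups of $\Out(F_n)$ \cite{HM15,HM17}, using actions chosen to suit the given subgroup. Here we ask how much of $\Out(F_n)$ can be seen by the actions of its own finite index subgroups.

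Let $G<\Out(F_n)$ have finite index. An element $\phi\in\Out(F_n)$ is \emph{$G$-loxodromic} if some positive power of $\phi$ lies in $G$ and is loxodromic for some isometric action of $G$ on a Gromov hyperbolic space. It is \emph{virtually loxodromic} if it is $G$-loxodromic for some $G$. Bestvina and Feighn proved that every element of exponential growth is virtually loxodromic \cite{BF14}. In his ICM survey, Bestvina asks whether every element of infinite order is, and singles this out as the key question for understanding $\Out(F_n)$ by hyperbolic methods \cite[Section 5.6, Question (1)]{Bes22}. Our first theorem answers it.

\begin{theoremA}
Let $n\ge4$, and suppose that $\phi\in\Out(F_n)$ preserves a free splitting whose vertex groups all have rank at most $n-3$. Then $\phi$ is virtually loxodromic if and only if it has exponential growth. In particular, a Nielsen transvection $x_1\mapsto x_1x_2$ is not virtually loxodromic.
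\end{theoremA}

The hypothesis holds for every automorphism of $F_{n-3}$, extended by the identity to $F_n$. So in this stable range, hyperbolic actions detect exponential growth and nothing else.

Outside that range, some polynomially growing elements do turn out to be loxodromic. We can say exactly which ones for the subgroup
\[
\IA=\ker\bigl(\Out(F_n)\to GL_n(\Z/3)\bigr),
\]
the group in which the subgroup theory of \cite{HM15,HM17} takes place. Call an automorphism $\alpha$ of a free group $B$ \emph{aperiodic} if $\alpha^k(P)\ne P$ for every $k\ge1$ and every proper nontrivial free factor $P<B$. This is a condition on subgroups, not on their conjugacy classes. For example, conjugation by $w$ is aperiodic exactly when $w$ lies in no proper free factor.

\begin{description}
\item[Aperiodic sides:] An element $\phi\in\Out(F_n)$ \emph{has an aperiodic side} if there are a decomposition $F_n=B*\langle x\rangle$ and an automorphism $\Phi$ representing a positive power of $\phi$ such that
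\begin{itemize}
\item $\Phi(B)=B$ and $\Phi(x)\in xB$;
\item the restriction of $\Phi$ to $B$ is aperiodic.
\end{itemize}
\end{description}

\begin{theoremB}
For each $n\ge3$ there are two hyperbolic actions $\IA\act X_+$ and $\IA\act X_-$ such that the following are equivalent for every polynomially growing $\phi\in\Out(F_n)$:
\begin{enumerate}
\item $\phi$ is $\IA$-loxodromic;
\item $\phi$ has an aperiodic side;
\item a positive power of $\phi$ is loxodromic on $X_+$ or on $X_-$.
\end{enumerate}
\end{theoremB}

For instance, given $w\in B$, the transvection $x\mapsto xw$ is $\IA$-loxodromic if and only if $w$ lies in no proper free factor of $B$. For $n\ge4$ we know of no earlier example of a polynomially growing element that is virtually loxodromic.

A homogeneous quasimorphism which is nonzero on $g$ gives an action on a quasi-line in which $g$ is loxodromic \cite[Lemma 4.15]{ABO19}. The two theorems therefore limit what any construction of quasimorphisms, by WWPD methods or otherwise, can achieve.

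\begin{corollary*}
Let $\phi\in\Out(F_n)$ grow polynomially. Under the hypothesis of Theorem~A, every homogeneous quasimorphism on every finite index subgroup vanishes on the powers of $\phi$ in that subgroup. If $n\ge3$ and $\phi$ has no aperiodic side, the same holds for the subgroup $\IA$. \qed
\end{corollary*}

The bound $n\ge4$ in the last sentence of Theorem~A is sharp. A finite index subgroup of $\Out(F_3)$ maps to the virtually free group $PGL_2(\Z)$, through its action on the $(-1)$-eigenspace in the homology of a double cover, and a Nielsen transvection has image of infinite order \cite{GL09}. For arbitrary finite index subgroups our classification is not complete. The simplest remaining case is $x\mapsto xw$ with $n\ge4$, where the smallest free factor containing $w$ has rank $n-2$. This element is not $\IA$-loxodromic, and we do not know whether it is virtually loxodromic.

Section~\ref{SectionInvisible} proves the negative results. Its comparison of commuting transvections follows Gersten \cite{Ger94} and Bridson \cite{Bri11}, who showed that for $n\ge4$ Nielsen transvections are elliptic in semisimple CAT(0) actions of $\Aut(F_n)$. Section~\ref{SectionInner} builds a hyperbolic space for $\Aut(B)$, using chains of well separated walls in the manner of Genevois \cite{Gen19} and Petyt, Spriano and Zalloum \cite{PSZ24}. Other hyperbolic actions of $\Aut(B)$ were constructed by Genevois and Horbez \cite{GH21}. Section~\ref{SectionGlobal} assembles copies of this space into $X_\pm$ by the method of \cite{BBF15}. The projections used there are a pointed version of subfactor projections \cite{BF14} (see also \cite{SaS12}), and we bound them along geodesics by adapting an argument of Webb \cite{Web15}.

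\section{Elements that are never loxodromic}
\label{SectionInvisible}

Section~\ref{SectionBasic} collects background. Section~\ref{SectionTransvections} treats transvections, and Section~\ref{SectionRefining} reduces general polynomially growing elements to that case. From now on $F=F_n$ with $n\ge3$, and $\ad_w$ denotes the map $u\mapsto wuw^{-1}$.

\subsection{Basic concepts}
\label{SectionBasic}

\paragraph{Hyperbolic actions.} A \emph{hyperbolic action} is an isometric action on a geodesic Gromov hyperbolic space $X$. The stable translation length of an isometry $g$ is $\ell(g)=\lim d(x,g^kx)/k$, and $g$ is \emph{loxodromic} if $\ell(g)>0$. We use two standard facts \cite[Section 8]{Gro87}, \cite[Section 3]{CCMT15}.
\begin{description}
\item[(H1)] A group of isometries with no loxodromic element either has bounded orbits or has exactly one limit point in $\bdy X$.
\item[(H2)] The stabilizer of a point of $\bdy X$ carries a homogeneous quasimorphism $\beta$, the Busemann quasimorphism, which satisfies $|\beta|=\ell$.
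\end{description}
Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements.

For the rest of Section~\ref{SectionInvisible}, fix a finite index subgroup $G<\Out(F)$ and a hyperbolic action $G\act X$. Extend $\ell$ to all of $\Out(F)$ by $\ell(\phi)=\ell(\phi^k)/k$, where $k\ge1$ and $\phi^k\in G$. This function is invariant under conjugation by $G$. Put
\[
c=2\ \text{ if } G\supset\IA,\qquad c=3\ \text{ otherwise.}
\]

\begin{lemma}\label{LemmaLength}\quad
\begin{enumerate}
\item If the center of a subgroup $C<\Out(F)$ contains an element with $\ell>0$, then there is a homogeneous quasimorphism $q$ on $C$ such that $|q|=\ell$ on the center of $C$.
\item On each abelian subgroup of $\Out(F)$ we have $\ell=|\mu|$ for some real valued homomorphism $\mu$.
\item If $\ell$ vanishes on a subgroup $R$, and if $\phi$ normalizes $R$, then $\ell(\tau\phi)=\ell(\phi)$ for all $\tau\in R$.
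\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C_0<C\cap G$ be a finite index normal subgroup of $C$. It centralizes a loxodromic isometry, so it fixes the attracting point of that isometry. Let $\beta$ be given by (H2). Average the functions $g\mapsto\beta(sgs^{-1})$ over coset representatives $s$ of $C_0$ in $C$. The result is a $C$-invariant homogeneous quasimorphism $\bar\beta$ on $C_0$, equal to $\beta$ on elements that are central in $C$. By invariance, the formula $gs\mapsto\bar\beta(g)$, $g\in C_0$, defines a quasimorphism on $C$. Let $q$ be its homogenization.

(2) Either $\ell$ vanishes on the subgroup or (1) applies.

(3) Choose $k\ge1$ such that $g=\phi^k$ and $g'=(\tau\phi)^k$ lie in $G$. Then $g$ normalizes $N=R\cap G$, and $(g')^m\in g^mN$ for all $m$. If $N$ has bounded orbits, it follows that $\ell(g')=\ell(g)$. Otherwise $N$ and $g$ fix the unique limit point of $N$. The Busemann quasimorphism at that point vanishes on $N$, so $\beta((g')^m)-\beta(g^m)$ is bounded. Again $\ell(g')=\ell(g)$.
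\end{proof}

\paragraph{Free splittings.} A \emph{free splitting} of a free group is a minimal action on a simplicial tree other than a point, without inversions and with trivial edge stabilizers. It is a \emph{free tree} if the vertex stabilizers are also trivial. We identify splittings that differ by subdivision. When the group has rank at least two, the \emph{natural vertices} are those of valence at least three, and they cut the tree into \emph{natural edges}. A splitting \emph{refines} each splitting obtained from it by collapsing orbits of edges. Two splittings are \emph{compatible} if they have a common refinement. A one-edge splitting is \emph{nonseparating} if its quotient graph is a loop. The \emph{corank} of a free factor $A<F$ is $n-\operatorname{rank}A$.
\begin{description}
\item[(S1)] A polynomially growing outer automorphism of a nontrivial free group of finite rank has a positive power that preserves a free splitting \cite[Theorem 5.1.5]{BFH00}.
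\item[(S2)] If $F=B*\langle x\rangle=B*\langle x'\rangle$ then $x'\in Bx^{\pm1}B$ \cite[Section 3.2]{BFH00}. Hence a free factor of corank one is a vertex group of exactly one nonseparating one-edge splitting.
\end{description}

\paragraph{Sides and twists.} Suppose that $\phi$ preserves a free splitting $T$ of $F$ and acts trivially on the graph $T/F$. Let $e$ be an oriented edge, ending at a vertex $v$ with stabilizer $F_v$. Exactly one representative of $\phi$ induces an automorphism of $T$ that fixes $e$. Its restriction to $F_v$ is the \emph{side automorphism} $\alpha_e$. All side automorphisms at $v$ represent the same element of $\Out(F_v)$. In this language, $\phi$ has an aperiodic side exactly when a positive power of $\phi$ preserves a nonseparating one-edge splitting and has an aperiodic side automorphism there.

For $w\in F_v$ there is a \emph{twist} $t_{e,w}\in\Out(F)$ preserving $T$ \cite{Lev05}. Its side automorphism is $\ad_w$ at $e$, and is the identity at oriented edges outside the orbit of $e$. Twists at different orbits of oriented edges commute, and $\phi\,t_{e,w}\,\phi^{-1}=t_{e,\alpha_e(w)}$. Collapsing the other edges of $T$ shows that $t_{e,w}$ has one of two forms, where in each case $F_v<B$ and $B$ is fixed pointwise:
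\begin{equation}\label{EqTwist}
\begin{aligned}
F&=B*\langle x\rangle, & x&\mapsto xw;\\
F&=B*B', & y&\mapsto w^{-1}yw\quad\text{for all }y\in B'.
\end{aligned}
\end{equation}

\subsection{Transvections}
\label{SectionTransvections}

Let $F=A*\langle x_1,\dots,x_k\rangle$ and $w\in A$. A \emph{letter} is one of the elements $x_i^{\pm1}$. For each letter $y$, let $t_y$ be the class of the automorphism $y\mapsto yw$ that fixes $A$ and the letters other than $y^{\pm1}$. The $2k$ elements $t_y$ generate an abelian group $Z$.

\begin{proposition}\label{PropTransvections}
If $k\ge c$ then $\ell$ vanishes on $Z$.
\end{proposition}

By Lemma~\ref{LemmaLength}(2), it suffices to prove that each $\ell(t_y)$ is zero. The product $\sigma=\prod_yt_y$ sends every letter $y$ to $w^{-1}yw$. For letters $y\ne z^{\pm1}$, let $\theta_{z,y}$ be the class of $z\mapsto zy^{-1}$. It commutes with $\sigma$, and with $t_u$ for each letter $u\notin\{y,y^{-1},z\}$. Since $t_yt_z$ fixes $zy^{-1}$, we have
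\begin{equation}\label{EqConjugate}
\theta_{z,y}\,t_y\,\theta_{z,y}^{-1}=t_yt_z.
\end{equation}
Therefore a homogeneous quasimorphism on any group containing $Z$ and $\theta_{z,y}$ vanishes on $t_z$.

\begin{proof}[Step 1: $\ell(\sigma)=0$]
The element $\sigma$ is central in the group generated by $Z$ and all the $\theta_{z,y}$. Since $k\ge2$, every homogeneous quasimorphism on this group vanishes on every $t_z$, and hence on $\sigma$. Now apply Lemma~\ref{LemmaLength}(1).
\end{proof}

\begin{proof}[Step 2: The case $k\ge3$]
Suppose that $\ell(t_x)>0$ for a letter $x$. Let $C$ be generated by $Z$ and those $\theta_{z,y}$ with $x\notin\{y,y^{-1},z\}$. Both $t_x$ and $\sigma$ are central in $C$. Let $q$ be given by Lemma~\ref{LemmaLength}(1). For each letter $z\ne x$ there is a letter $y\notin\{x^{\pm1},z^{\pm1}\}$, and so $q(t_z)=0$. Thus $\ell(t_x)=|q(t_x)|=|q(\sigma)|=\ell(\sigma)=0$, a contradiction.
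\end{proof}

\begin{proof}[Step 3: The case $k=2$ and $G\supset\IA$]
For each basis $(u,v)$ of $\langle x_1,x_2\rangle$, let $t_{u,v}$ fix $A$ and $v$ and send $u$ to $uw$. Its \emph{type} is the homomorphism $\lambda\colon\langle x_1,x_2\rangle\to\Z/3$ with $\lambda(u)=1$ and $\lambda(v)=0$. If $t_{u',v'}$ has the same type, then $(u',v')$ agrees in mod $3$ homology with $(v^ju,v^{\epsilon})$ for some integer $j$ and sign $\epsilon$. Since $t_{v^ju,v^\epsilon}=t_{u,v}$, the elements $t_{u,v}$ and $t_{u',v'}$ are conjugate under $\IA$. So $\ell(t_{u,v})=a(\lambda)$ depends only on the type.

Fix a basis $(u,v)$, with mod $3$ dual basis $(\lambda,\lambda')$, and use $u^{\pm1},v^{\pm1}$ as letters. This does not change $\sigma$. Every basis of the dual plane $(\Z/3)^2$ arises in this way. The elements $t_{u^{\pm1}}$ have types $\pm\lambda$, and the elements $t_{v^{\pm1}}$ have types $\pm\lambda'$. Also $t_ut_v=t_{u,uv^{-1}}$ has type $\lambda+\lambda'$, and similarly for the other choices of signs. Write $\ell=|\mu|$ on the abelian group they generate, and put
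\[
p=\mu(t_u),\quad p'=\mu(t_{u^{-1}}),\quad s=\mu(t_v),\quad s'=\mu(t_{v^{-1}}).
\]
By Step~1, $p+p'+s+s'=0$. Hence $a(\lambda+\lambda')=|p+s|=|p'+s'|=a(-\lambda-\lambda')$. As this holds for every basis, $a$ is an even function, so it is a function on the four lines of the plane. In particular $|p|=|p'|$ and $|s|=|s'|$. Thus either $p'=-p$ and $s'=-s$, or else $p'=p=-s=-s'$.

Let $a_1\ge a_2\ge a_3\ge a_4\ge0$ be the values of $a$ on the four lines. The values on the lines of $\lambda\pm\lambda'$ are $|p+s|$ and $|p+s'|$. So for each $i\ne j$ one of the following holds:
\begin{itemize}
\item[(i)] the two remaining values are $a_i+a_j$ and $|a_i-a_j|$;
\item[(ii)] $a_i=a_j$, and the two remaining values are zero.
\end{itemize}
Suppose that $a_1>0$. For the pair $(1,2)$, alternative (i) is impossible because $a_1+a_2>a_3$. So $a_1=a_2$ and $a_3=a_4=0$. But then both alternatives fail for the pair $(1,3)$. Therefore $a=0$, and Proposition~\ref{PropTransvections} is proved.
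\end{proof}

\subsection{Refining an invariant splitting}
\label{SectionRefining}

\begin{lemma}\label{LemmaRefine}
Suppose that $\phi$ preserves a free splitting $T$ and acts trivially on $T/F$. Let $v$ be a vertex such that $\phi$ has polynomial growth on $F_v$. Suppose that for each oriented edge $e$ ending at $v$, the side automorphism $\alpha_e$ preserves a nontrivial free factor $P_e<F_v$ of corank at least $c$ in $F$. Then there exist $k\ge1$ and a product of twists $\tau$ such that $\phi'=\tau\phi^k$ has the following properties:
\begin{enumerate}
\item $\ell(\phi')=k\,\ell(\phi)$;
\item $\phi'$ preserves a refinement of $T$ obtained by blowing up $v$ to a free splitting of $F_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ range over representatives of the $F_v$-orbits of oriented edges ending at $v$. Let $R$ be generated by the twists $t_{e,w}$ with $w\in P_e$. It is normalized by $\phi$. By \eqref{EqTwist}, each such twist lies in a group $Z$ as in Proposition~\ref{PropTransvections}, with $A=P_e$, so it has $\ell=0$. Each element of $R$ is a product of commuting twists of this kind. By Lemma~\ref{LemmaLength}(2) and (3), conclusion (1) holds for all $k\ge1$ and $\tau\in R$.

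By (S1), after passing to a power we may assume that the side automorphisms at $v$ preserve a free splitting $V$ of $F_v$. If $P_e$ fixes a vertex of $V$, then that vertex is unique, and so $\alpha_e$ fixes it. Otherwise $\alpha_e$ preserves the minimal subtree of $P_e$ in $V$ and permutes its finitely many $P_e$-orbits of vertices. In either case there are an integer $k\ge1$, which we take to be independent of $e$, and an element $w_e\in P_e$, such that $\ad_{w_e}\circ\,\alpha_e^k$ fixes a vertex $p_e$ of $V$. Put $\tau=\prod_et_{e,w_e}$. Replace $v$ by $V$ and attach $e$ at $p_e$, equivariantly. The side automorphism of $\tau\phi^k$ at $e$ fixes $p_e$ for every $e$, so $\tau\phi^k$ preserves the resulting splitting.
\end{proof}

\begin{proposition}\label{PropInvisible}
Suppose that $\phi$ preserves a free splitting whose vertex groups all have corank at least $c$, and that a power of $\phi$ has polynomial growth on each vertex group. Then $\ell(\phi)=0$.
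\end{proposition}

\begin{proof}
If some $F_v$ is nontrivial, apply Lemma~\ref{LemmaRefine} to a power of $\phi$, taking $P_e=F_v$. Twists do not change the outer automorphisms induced on vertex groups. Hence $\phi'$ and the refined splitting again satisfy the hypotheses. Each step replaces a vertex group by proper free factors of it, so after finitely many steps we reach an element that preserves a free tree. That element has finite order, and its length $\ell$ is a positive multiple of $\ell(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Elements of exponential growth are virtually loxodromic by \cite{BF14}. Every other element grows polynomially, and then Proposition~\ref{PropInvisible} applies to every $G$ and every action. The transvection $x_1\mapsto x_1x_2$ preserves a splitting with one orbit of vertices and vertex group $\langle x_2\rangle$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem B]
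Take $G=\IA$, so that $c=2$. Let $\phi$ grow polynomially and have no aperiodic side. We show that $\ell(\phi)=0$, replacing $\phi$ by powers as needed. By (S1), $\phi$ preserves a free splitting. If its vertex groups have corank at least two, Proposition~\ref{PropInvisible} applies. Otherwise, by (S2), $\phi$ preserves a nonseparating one-edge splitting, with vertex group $B$ say. Neither of its two side automorphisms is aperiodic, so we may assume that each preserves a proper nontrivial free factor of $B$. These factors have corank at least two in $F$. Lemma~\ref{LemmaRefine} gives an element $\phi'$ preserving a splitting whose vertex groups are proper free factors of $B$, up to conjugacy. Proposition~\ref{PropInvisible} gives $\ell(\phi')=0$, and hence $\ell(\phi)=0$.
\end{proof}

\section{A hyperbolic space for $\Aut(B)$}
\label{SectionInner}

In this section $B$ is a free group of finite rank $b\ge2$. We define a hyperbolic space $\C(B)$ on which $\Aut(B)$ acts, and show that the aperiodic automorphisms of polynomial growth act loxodromically.

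\subsection{Barriers and chains}

An edge of a free tree divides $\bdy B$ into two clopen sets $Z$ and $Z^c$. We call these \emph{half-spaces}, and we call the pair a \emph{wall}. An edge of any free splitting defines a wall, by lifting it to a free tree refining the splitting. A wall \emph{separates} two sets if they lie in its opposite half-spaces. Two half-spaces $Y,Z$, or their walls, \emph{cross} if each of $Y,Y^c$ meets each of $Z,Z^c$. Walls of one splitting never cross. Conversely, two splittings with no crossing walls are compatible \cite{SS00}.

\begin{definition}
A pair $(X,X')$ of disjoint nonempty clopen subsets of $\bdy B$ is a \emph{barrier} if \emph{every} free splitting of $B$ has a wall separating $X$ from $X'$. A \emph{chain} is a sequence of half-spaces $Z_1\subsetneq\dots\subsetneq Z_m$, not necessarily from one splitting, such that each $(Z_i,Z_{i+1}^c)$ is a barrier.

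Let $\Theta(B)$ be the set of three-point subsets of $\bdy B$. A triple $p\in\Theta(B)$ is \emph{in} a half-space if at least two of its points are. For $p,q\in\Theta(B)$, let $\delta(p,q)$ be the greatest length $m\ge0$ of a chain with $p$ in $Z_1$ and $q$ in $Z_m^c$.
\end{definition}

A subsequence of a chain is a chain. A triple is in a half-space of a free tree exactly when its center lies on that side of the edge. If a triple is in each of two half-spaces, then those half-spaces intersect.

\begin{lemma}\label{LemmaDelta}
The function $\delta$ is an $\Aut(B)$-invariant pseudometric, and:
\begin{enumerate}
\item If some free splitting has at most $k$ walls separating $p$ from $q$, then $\delta(p,q)\le2k+1$.
\item For all $p,q,r,s\in\Theta(B)$,
\[
\delta(p,q)+\delta(r,s)\le\max\{\delta(p,s)+\delta(q,r),\ \delta(p,r)+\delta(q,s)\}+6.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given a chain of length $m$ from $p$ to $q$, the splitting in (1) has half-spaces $Y_i$ with $Z_i\subset Y_i\subset Z_{i+1}$ for $1\le i<m$. Since $Y_i\ne Y_j$ when $j\ge i+2$, this proves (1), and shows that $\delta$ is finite. Any third triple $r$ divides a chain from $p$ to $q$ into a chain from $p$ to $r$ and a chain from $r$ to $q$. This gives the triangle inequality. Symmetry and invariance are clear.

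For (2), we first note that a half-space $Y$ crosses at most one member of a chain. Indeed, given $i<j$, a splitting containing $Y$ has a half-space $Y'$ with $Z_i\subset Y'\subset Z_j$. If $Y$ crossed both $Z_i$ and $Z_j$, it would cross $Y'$.

Take a longest chain $\cZ$ from $p$ to $q$ and a longest chain $\cY$ from $r$ to $s$. Call a member \emph{balanced} if it divides the four triples two against two. The possible patterns are $pr\,|\,qs$ and $ps\,|\,qr$, and half-spaces with different patterns cross. So each chain uses at most one pattern. If the two chains use different patterns, then each has just one balanced member, and we delete these two members. After exchanging $r$ and $s$ if necessary, we may now assume that every balanced member has the pattern $pr\,|\,qs$.

Let $\cZ''$ consist of the members of $\cZ$ containing $p,r,s$, and let $\cZ'$ be the rest, which contain neither $q$ nor $s$. Let $\cY''$ consist of the members of $\cY$ containing $p,q,r$, and let $\cY'$ be the rest, which also contain neither $q$ nor $s$. For $Z\in\cZ'$ and $Y\in\cY''$, the triples $p,q,s$ show that $Z\cap Y$, $Z^c\cap Y$ and $Z^c\cap Y^c$ are nonempty. So $Z\subset Y$ unless they cross. The first member of $\cY''$ crosses at most one member of $\cZ'$, and it therefore contains all members of $\cZ'$ except perhaps the last. Hence, on omitting the last member of $\cZ'$ and the first member of $\cY''$, the concatenation of $\cZ'$ and $\cY''$ is a chain from $p$ to $s$. In the same way, $\cY'$ and $\cZ''$ give a chain from $r$ to $q$. We have discarded at most six members in all.
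\end{proof}

Let $\C(B)$ be the injective hull of the metric quotient of $(\Theta(B),\delta)$. It is a geodesic space that contains this quotient isometrically, and the action of $\Aut(B)$ extends to it. The injective hull of a space satisfying the four-point condition (2) is Gromov hyperbolic \cite{Lan13}. So $\Aut(B)\act\C(B)$ is a hyperbolic action.

\subsection{Aperiodic automorphisms are loxodromic}

\begin{proposition}\label{PropLoxodromic}
If $\alpha\in\Aut(B)$ is aperiodic and its outer class grows polynomially, then $\alpha$ is loxodromic on $\C(B)$.
\end{proposition}

Using (S1), replace $\alpha$ by a power that preserves a one-edge splitting $V_0$ and acts on it without inversions. Vertex stabilizers of $V_0$ are proper nontrivial free factors, so $\alpha$ fixes no vertex. It therefore translates an axis $L\subset V_0$ by some number $\tau\ge1$ of edges. Choose a half-space $Z_0$ of an edge of $L$ so that the half-spaces $Z_j=\alpha^j(Z_0)$ increase with $j$. Our goal is to show that $(Z_0,Z_N^c)$ is a barrier for large $N$.

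\begin{proof}[Step 1: Overlaps of the axis]
\emph{If $g\in B$ and $L\cap gL$ has more than $2\tau+1$ edges, then $gL=L$. The stabilizer of $L$ in $B$ is a cyclic group $\langle g_0\rangle$ of translations, possibly trivial.}

Identify $B$ with the inner automorphisms. The elements $\alpha$ and $g\alpha g^{-1}$ translate $L$ and $gL$ by $\tau$. The long overlap forces the commutator of $\alpha$ and $g\alpha^{\pm1}g^{-1}$, for one choice of sign, to fix an edge. This commutator lies in $B$, so it is trivial. Thus the two elements commute and have the same axis. For the second assertion, $B$ is torsion free and has trivial edge stabilizers, so the stabilizer of $L$ acts freely on $L$.
\end{proof}

\begin{proof}[Step 2: Small subtrees]
\emph{Let $P$ be a proper free factor of $B$, and let $Y\subset V_0$ be a $P$-invariant subtree with at most $v\ge1$ orbits of edges. Then $Y$ contains at most $b\tau+v^{b+1}$ edges of $L$.}

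Suppose not. For $0\le j\le b$ put
\[
P_j=\bigcap_{i=0}^j\alpha^i(P),\qquad Y_j=\bigcap_{i=0}^j\alpha^i(Y).
\]
At most one element of $B$ carries a given edge to another given edge. Hence two edges of $Y_j$ that are equivalent under each $\alpha^i(P)$ are equivalent under $P_j$. So $Y_j$ has at most $v^{j+1}$ orbits of edges under $P_j$. It contains more edges of $L$ than that, and so $P_j$ is nontrivial. The groups $P_0\supset\dots\supset P_b$ are thus free factors with ranks between $1$ and $b-1$, and two consecutive ones coincide. Then $P_j=P_{j+1}=P\cap\alpha(P_j)$, so $P_j\subset\alpha(P_j)$. Nested free factors of equal rank are equal. This contradicts aperiodicity.
\end{proof}

We now set up a version of Whitehead's cut vertex argument (cf.\ \cite{Sta99}). Fix a free tree $T$ refining $V_0$. Give \emph{weight} $1$ to the edges of $T$ that survive in $V_0$, and weight $0$ to the others. If $U$ is a free tree with an equivariant map to $T$ taking edges to edges, pull back the weights, and let $\vol(U)$ be the total weight of $U/B$. Thus $\vol(T)=1$.

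Fix $N\ge1$ and put $X=Z_0$, $X'=Z_N^c$. Let $\sigma\subset T$ be the segment whose first and last edges define $Z_0$ and $Z_N$. Suppose that $(X,X')$ is not a barrier. Then some one-edge splitting $V$ has no wall separating $X$ from $X'$. Fix a half-space $Z$ of $V$. Let $\kappa(U)$ be the number of edges of $U$ whose walls cross $Z$, which is finite because $Z$ is clopen.

A pair $(U,s)$ is \emph{admissible} if $U\to T$ is as above and $s\subset U$ is a segment such that:
\begin{itemize}
\item the wall of each edge of $s$ separates $X$ from $X'$;
\item $s$ maps injectively into $\sigma$, and has weight at least $N\tau-2\vol(U)$.
\end{itemize}
For example, $(T,\sigma)$ is admissible.

\begin{proof}[Step 3: Unfolding]
\emph{If $(U,s)$ is admissible and $\kappa(U)>0$, then there is an admissible pair $(U',s')$ with $\kappa(U')<\kappa(U)$ and $\vol(U')-\vol(U)\in\{0,1\}$.}

Choose an edge $d$ crossing $Z$, with an endpoint $u$ at which no other edge crosses $Z$. For an edge $d'$ at $u$, let $E(d')\subset\bdy B$ be the set of ends reached from $u$ through $d'$. The set $E(d)$ meets both $Z$ and $Z^c$. So for each $d'\ne d$, the set $E(d')$ lies in $Z$ or in $Z^c$. Call the two resulting sets of edges $D_1$ and $D_2$. Both are nonempty, since $d$ crosses $Z$. Put
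\[
E_1=Z\setminus E(d),\qquad E_2=Z^c\setminus E(d).
\]
Split $u$ into vertices $u_1,u_2$, with $D_i$ attached at $u_i$. Replace $d$ by two edges $d_1,d_2$, joining $u_1,u_2$ to the other endpoint of $d$. Doing this equivariantly produces a free tree $U'$ that folds onto $U$. The edge $d_i$ has half-space $E_i$. Edges outside the orbit of $d$ lift uniquely and keep their walls. The volume increases by the weight of $d$.

To compare $\kappa(U')$ with $\kappa(U)$, count instead the translates of $Z$ crossing one edge from each orbit. The half-space $Z$ itself crosses $d$, and crosses neither $d_1$ nor $d_2$. Let $Z'$ be any translate of $Z$, so that $Z'$ does not cross $Z$. It cannot cross both $d_1$ and $d_2$, since it would then cut both $E_1\subset Z$ and $E_2\subset Z^c$. If it crosses $d_1$, then it crosses $d$. For otherwise we may assume, replacing $Z'$ by its complement, that $Z'\supset E(d)$. Then $(Z')^c$ meets both $E_1$ and $E_2$, while $Z'$ meets both $Z$ and $Z^c$, which is impossible. The same holds for $d_2$. Hence $\kappa(U')<\kappa(U)$.

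Finally we lift $s$, after removing each of its two end edges that is a translate of $d$. This loses at most twice the weight of $d$. A remaining translate $gd$ has a neighbor in $s$ at the vertex $gu$, lying in $gD_i$ for some $i$. Lift $gd$ to $gd_i$. One of $X,X'$ lies in $gE_i$ and the other in $gE(d)$, so this lift separates them. Consecutive edges have adjacent lifts, unless $s$ passes through a vertex $gu$ from $gD_1$ to $gD_2$. But in that case $gZ$ would separate $X$ from $X'$. So the lifts form a segment $s'$, and $(U',s')$ is admissible.
\end{proof}

\begin{proof}[Step 4: The barrier]
Let $M$ be the larger of $2\tau+1$ and the translation length of $g_0$ in $V_0$. Put $v=3bM$, which does not depend on $N$ or $V$. Starting from $(T,\sigma)$, repeat Step~3 until either $\kappa(U)=0$ or $\vol(U)=v$. In both cases we shall find a subsegment of $s$, of weight at least $(N\tau-5v)/3b$, whose image in $V_0$ lies in a subtree as in Step~2.

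If $\kappa(U)=0$ then $U$ and $V$ have a common refinement. Every edge of the lift of $s$ to that refinement separates $X$ from $X'$, so the lift contains no edge of $V$. It therefore lies in the subtree over one vertex of $V$, whose stabilizer is a proper free factor $P$. The image of that subtree in $V_0$ has at most $\vol(U)\le v$ orbits of edges under $P$.

Suppose instead that $\vol(U)=v$. Call a natural edge of $U$ \emph{long} if its weight exceeds $M$. There are at most $3b-3$ orbits of natural edges, so long edges exist. We claim that $s$ cannot contain both a long edge $\eta$ and a translate $g\eta\ne\eta$. If it did, Step~1 would show that $g$ is a nontrivial power of $g_0$, translating $L$. Then $\eta$ and $g\eta$ are coherently oriented along $s$, so $\eta$ lies on the axis of $g$ in $U$, and $g$ moves that axis through a weight equal to its translation length in $V_0$. The root $g_0$ therefore moves the same axis through a weight of at most $M$. This is impossible, because $g_0$ preserves the set of natural vertices and $\eta$ has weight greater than $M$.

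It follows that the part of $s$ lying in long edges has weight at most $3v$, counting partial edges at the two ends. The rest of $s$ consists of at most $3b$ subsegments, one of which has weight at least $(N\tau-5v)/3b$. That subsegment lies in a component of the complement of the open long edges. The stabilizer $P$ of this component is a proper free factor, and the image of the component in $V_0$ has at most $v$ orbits of edges under $P$.

In both cases Step~2 gives $(N\tau-5v)/3b\le b\tau+v^{b+1}$. So $(Z_0,Z_N^c)$ is a barrier for all large $N$. Fix such an $N$. Then $Z_0,Z_N,Z_{2N},\dots$ is a chain. Choose a triple $p$ in $Z_0$, and an integer $j$ such that $p$ is not in $Z_{-j}$. Since $\alpha^k(p)$ is not in $Z_{k-j}$, we get $\delta(p,\alpha^k(p))\ge(k-j)/N$. This proves Proposition~\ref{PropLoxodromic}.
\end{proof}

\section{The actions on $X_+$ and $X_-$}
\label{SectionGlobal}

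We now construct the two actions and finish the proof of Theorem~B. The construction rests on the following published results. Let $\FS$ be the free splitting complex of $F$.

\begin{description}
\item[Fold paths \cite{HM13}:] The complex $\FS$ is hyperbolic. Let $U\to T$ be an equivariant simplicial map of free splittings which is injective on natural edges, and such that the directions at each natural vertex have at least three distinct images. Then the map factors as $U=U_0\to U_1\to\dots\to U_m=T$, where $U_0,\dots,U_m$ is an unparameterized quasigeodesic in $\FS$ with constants depending only on $n$.

\item[Bounded cancellation {\cite[Lemma 3.1]{BFH97}}:] Let $f\colon U\to T$ be an equivariant map of free trees taking edges to edges, with all edges of length one. Then $f([y,y'])$ lies within distance $|U/F|$ of $[f(y),f(y')]$, where $|U/F|$ is the number of edges of the quotient.

\item[Quasi-trees of spaces {\cite[Theorems A and B]{BBF15}}:] Let $\{\C_S\}$ be a family of uniformly hyperbolic geodesic spaces, with a nonempty subset $\pi_S(S')\subset\C_S$ given for each pair $S\ne S'$. Put $d_S(S',S'')=\diam(\pi_S(S')\cup\pi_S(S''))$. Suppose that for some $\theta$:
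\begin{itemize}
\item[(P0)] each $\pi_S(S')$ has diameter at most $\theta$;
\item[(P1)] for distinct $S,S',S''$, at most one of $d_S(S',S'')$, $d_{S'}(S,S'')$, $d_{S''}(S,S')$ exceeds $\theta$;
\item[(P2)] for all $S',S''$, only finitely many $S$ have $d_S(S',S'')>\theta$.
\end{itemize}
Then there is a hyperbolic space containing an isometric copy of each $\C_S$, and every group that acts on the family by isometries preserving the projections acts isometrically on this space.
\end{description}

Our index set is the vertex set of the graph $\N$ whose vertices are the nonseparating one-edge splittings of $F$, joined by an edge when they are compatible. The inclusion of $\N$ in $\FS$ is a quasi-isometry. Indeed, every splitting is compatible with a vertex of $\N$, and two vertices of $\N$ that are compatible with one splitting have distance at most $2$ in $\N$. To see the latter we may assume that the splitting has one edge and is separating. The two vertices then come from blowing up its vertex groups. If they blow up different groups they are compatible. If they blow up the same group, both are compatible with a nonseparating blow-up of the other. In particular $\N$ is hyperbolic.

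In Steps 1--3 we fix $S\in\N$ and an oriented edge $e$ of $S$. Let $B$ and $B^-$ be the stabilizers of its terminal and initial vertices. They are conjugate, of rank $n-1\ge2$.

\begin{proof}[Step 1: Projecting a free tree]
Let $T$ be a free $F$-tree with edges of length one. Let $T_B$ and $T_{B^-}$ be the minimal subtrees of $B$ and $B^-$. Let $O(T)$ be the closest point projection of $T_{B^-}$ to $T_B$, which is their intersection if they meet. Define $\pi_S(T)\subset\Theta(B)$ to be the set of triples whose center in $T_B$ is an endpoint of a natural edge of $T_B$ that meets $O(T)$. We prove:
\begin{itemize}
\item[(a)] $\diam\pi_S(T)\le9$.
\item[(b)] Either $T$ refines $S$, or there is a fold path $U_0,\dots,U_m=T$ of free trees such that $U_0$ is compatible with $S$ and each $\pi_S(U_i)$ meets $\pi_S(T)$.
\end{itemize}

Let $v=|T_B/B|$. Suppose first that $T_B$ and $T_{B^-}$ are disjoint, so that $O(T)$ is a point. Replace each vertex of $S$ by the minimal subtree of its stabilizer, and each translate of $e$ by the corresponding translate of the bridge from $T_{B^-}$ to $T_B$. The resulting map to $T$ is locally injective, except that in the quotient graph the two ends of the bridge may begin with the same path. That path is shorter than half of the bridge, because $F$ acts freely and without inversions on $T$. Folding it yields $T$, and the middle of the bridge is still dual to $S$. So $T$ refines $S$.

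Suppose next that the two subtrees meet, and choose a vertex $o\in O(T)$. Again replace the vertices of $S$ by minimal subtrees, attaching $e$ to the copies of $o$ in $T_B$ and $T_{B^-}$. Collapse the orbit of $e$ to obtain a tree $U_0$. It is compatible with $S$, and it maps equivariantly to $T$, so it is a free tree. Also $|U_0/F|=v$. A point $y\in O(T)$ has preimages in the copies of both $T_B$ and $T_{B^-}$, and the segment between them passes through $o$. Bounded cancellation gives $d(o,y)\le v$.

In either case $O(T)$ has diameter at most $2v$. Natural edges of $T_B$ have length at most $v$, so the centers of two triples $p,q\in\pi_S(T)$ are at distance at most $4v$. The segment between them is a union of natural edges, and therefore crosses some orbit of natural edges at most four times. Collapsing the other orbits and applying Lemma~\ref{LemmaDelta}(1), we get $\delta(p,q)\le9$. This proves (a).

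For (b), in the second case choose $o$ to be an extreme point of the finite tree $O(T)$. Then $T_B$ and $T_{B^-}$ share at most one direction at $o$, so together they have at least three. Each copy of $T_B$ in $U_0$ embeds in $T$. Hence the map $U_0\to T$ factors as a fold path. In each $U_i$ the copies of $T_B$ and $T_{B^-}$ remain embedded, are the minimal subtrees of $B$ and $B^-$, and meet at $o$. So a triple centered at an endpoint of a natural edge of $T_B$ through $o$ belongs to every $\pi_S(U_i)$.
\end{proof}

\begin{proof}[Step 2: Projecting a vertex of $\N$]
For $V\in\N\setminus\{S\}$, let $\pi_S(V)$ be the union of the sets $\pi_S(T)$ over all free trees $T$ refining $V$. We prove:
\begin{itemize}
\item[(c)] $\diam\pi_S(V)\le23$, and adjacent vertices of $\N\setminus\{S\}$ have intersecting projections.
\end{itemize}

The second assertion holds because adjacent vertices are refined by a common free tree. For the first, (S2) shows that $B$ fixes no point of $V$. So its minimal subtree $V_B$ is a free splitting of $B$. Let $O(V)$ be the closest point projection of $V_{B^-}$ to $V_B$, and fix a vertex $z\in O(V)$.

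If $T$ refines $V$, the collapse map preserves alignment and sends $T_B$ and $T_{B^-}$ onto $V_B$ and $V_{B^-}$. It therefore sends $O(T)$ onto $O(V)$. Choose a point of $O(T)$ over $z$, and a triple $p\in\pi_S(T)$ centered at an endpoint of a natural edge of $T_B$ through that point. At most one wall of $V_B$ separates $z$ from the image of this center. If $p'$ is chosen in the same way for another refinement $T'$, then at most two walls of $V_B$ separate $p$ from $p'$, and so $\delta(p,p')\le5$. Together with (a), this proves (c).
\end{proof}

\begin{proof}[Step 3: Geodesics that avoid $S$]
We prove that there is a constant $\theta\ge23$, depending only on $n$, such that:
\begin{itemize}
\item[(d)] If some geodesic in $\N$ from $V$ to $V'$ avoids $S$, then $d_S(V,V')\le\theta$.
\end{itemize}
All bounds in this step depend only on $n$. The function $d_S$ satisfies the triangle inequality, and by (c) it is at most $46$ on adjacent vertices of $\N\setminus\{S\}$.

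Choose a free tree $T$ refining $V$. If $T$ refines $S$, then $V$ is adjacent to $S$. Otherwise take the fold path of (b), and choose $V_i\in\N$ refined by $U_i$, with $V_m=V$. The sequence $(V_i)$ is a uniform unparameterized quasigeodesic starting near $S$. Whenever $V_i\ne S$, statements (b) and (c) give $d_S(V_i,V)\le46$. So in both cases each vertex of a geodesic $[S,V]$ is at bounded distance either from $S$ or from a vertex $V_i$ with $d_S(V_i,V)\le46$. The same holds for $[S,V']$.

Let $\gamma$ be a geodesic from $V$ to $V'$ avoiding $S$. By thinness of triangles there is a constant $D$ with the following property. Each vertex $W\in\gamma$ with $d_\N(W,S)>D$ is joined, by a path of length at most $D$, to a vertex whose $d_S$-distance from $V$ or from $V'$ is at most $46$. Such a path avoids $S$. Hence
\[
m(W)=\min\{d_S(W,V),\,d_S(W,V')\}
\]
is bounded for these vertices $W$, and of course for the endpoints of $\gamma$. The remaining vertices of $\gamma$ lie in a subsegment of length at most $2D$. Since $\gamma$ avoids $S$, the function $m$ is bounded on that subsegment too. Finally, either $\gamma$ has a vertex that is boundedly $d_S$-close to both $V$ and $V'$, or it has consecutive vertices of which one is close to $V$ and the other to $V'$. This proves (d).
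\end{proof}

\begin{proof}[Step 4: The proof of Theorem B]
An oriented edge $e$ of a splitting $S\in\N$ defines a homomorphism $F\to\Z$, by counting signed crossings of its orbit. Its reduction $\lambda_e\in H^1(F;\Z/3)$ is nonzero, and reversing $e$ replaces it by $-\lambda_e\ne\lambda_e$. Choose a set $\Lambda$ containing exactly one of $\lambda,-\lambda$ for each nonzero class $\lambda$. For each $S\in\N$ choose an oriented edge $e_S$ with $\lambda_{e_S}\in\Lambda$. Let $B_S$ be the stabilizer of its terminal vertex, and put $\C_S=\C(B_S)$.

The group $\IA$ fixes every mod $3$ cohomology class. So each $\phi\in\IA$ has a unique representative carrying $e_S$ to $e_{\phi(S)}$, and this representative induces an isometry $\C_S\to\C_{\phi(S)}$. These isometries define an action of $\IA$ on the family $\{\C_S\}$, which preserves the projections of Step~2.

Axiom (P0) follows from (c). By (d), if $d_S(S',S'')>\theta$ then $S$ lies on every geodesic from $S'$ to $S''$. Of three distinct vertices at most one lies between the other two, which gives (P1). A geodesic has finitely many vertices, which gives (P2). We obtain a hyperbolic action $\IA\act X_+$. Using $-\Lambda$ in place of $\Lambda$ gives $\IA\act X_-$.

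Now let $\phi$ grow polynomially and have an aperiodic side. After passing to a power, $\phi$ lies in $\IA$, preserves some $S\in\N$, and has an aperiodic side automorphism $\alpha_e$ at an oriented edge $e$ of $S$. The outer class of $\alpha_e$ grows polynomially. One of $X_+,X_-$ was built using the orientation of $e$. That space contains an isometrically embedded $\phi$-invariant copy of $\C(B_S)$, on which $\phi$ acts as a conjugate of $\alpha_e$. By Proposition~\ref{PropLoxodromic}, $\phi$ is loxodromic. This proves $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(1)$ is immediate, and $(1)\Rightarrow(2)$ was proved in Section~\ref{SectionRefining}.
\end{proof}

\begin{thebibliography}{CCMT15}

\bibitem[ABO19]{ABO19} C.~Abbott, S.~Balasubramanya, and D.~Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[BBF15]{BBF15} M.~Bestvina, K.~Bromberg, and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

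\bibitem[BBF16]{BBF16} M.~Bestvina, K.~Bromberg, and K.~Fujiwara, \emph{Stable commutator length on mapping class groups}, Ann. Inst. Fourier \textbf{66} (2016), 871--898.

\bibitem[Bes22]{Bes22} M.~Bestvina, \emph{Groups acting on hyperbolic spaces -- a survey}, Proceedings of the ICM 2022, arXiv:2206.12916.

\bibitem[BF02]{BF02} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 69--89.

\bibitem[BF14]{BF14} M.~Bestvina and M.~Feighn, \emph{Subfactor projections}, J. Topol. \textbf{7} (2014).

\bibitem[BFH97]{BFH97} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[BFH00]{BFH00} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$. I}, Ann. of Math. \textbf{151} (2000), 517--623.

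\bibitem[Bri11]{Bri11} M.~Bridson, \emph{The rhombic dodecahedron and semisimple actions of $\Aut(F_n)$ on CAT(0) spaces}, Fund. Math. \textbf{214} (2011).

\bibitem[CCMT15]{CCMT15} P.-E. Caprace, Y.~Cornulier, N.~Monod, and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[Gen19]{Gen19} A.~Genevois, \emph{Hyperbolicities in CAT(0) cube complexes}, Enseign. Math. \textbf{65} (2019).

\bibitem[Ger94]{Ger94} S.~Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121} (1994).

\bibitem[GH21]{GH21} A.~Genevois and C.~Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. \textbf{14} (2021).

\bibitem[GL09]{GL09} F.~Grunewald and A.~Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. \textbf{18} (2009).

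\bibitem[Gro87]{Gro87} M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, MSRI Publications, vol.~8, Springer, 1987.

\bibitem[HM13]{HM13} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group, I: hyperbolicity}, Geom. Topol. \textbf{17} (2013).

\bibitem[HM15]{HM15} M.~Handel and L.~Mosher, \emph{Hyperbolic actions and 2nd bounded cohomology of subgroups of $\Out(F_n)$. Part I: Infinite lamination subgroups}, arXiv:1511.06913.

\bibitem[HM17]{HM17} M.~Handel and L.~Mosher, \emph{Hyperbolic actions and 2nd bounded cohomology of subgroups of $\Out(F_n)$. Part II: Finite lamination subgroups}, arXiv:1702.08050.

\bibitem[HM21]{HM21} M.~Handel and L.~Mosher, \emph{Second bounded cohomology and WWPD}, Kyoto J. Math. \textbf{61} (2021).

\bibitem[Lan13]{Lan13} U.~Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. \textbf{5} (2013).

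\bibitem[Lev05]{Lev05} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005).

\bibitem[PSZ24]{PSZ24} H.~Petyt, D.~Spriano, and A.~Zalloum, \emph{Hyperbolic models for CAT(0) spaces}, Adv. Math. \textbf{450} (2024).

\bibitem[SaS12]{SaS12} L.~Sabalka and D.~Savchuk, \emph{Submanifold projection}, preprint, 2012.

\bibitem[SS00]{SS00} P.~Scott and G.~Swarup, \emph{Splittings of groups and intersection numbers}, Geom. Topol. \textbf{4} (2000).

\bibitem[Sta99]{Sta99} J.~Stallings, \emph{Whitehead graphs on handlebodies}, Geometric group theory down under, de Gruyter, 1999.

\bibitem[Web15]{Web15} R.~Webb, \emph{Uniform bounds for bounded geodesic image theorems}, J. Reine Angew. Math. \textbf{709} (2015).

\end{thebibliography}

\end{document}
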